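\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[scale=0.76]{geometry}
\usepackage{natbib}
\usepackage{enumitem}
\setlist{nosep}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rmk}{Remark}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator*{\argmax}{arg\,max}

\begin{document}
\title{Robust perfection in large games: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
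\maketitle

\begin{abstract}
Chen, Qiao, Sun and Sun introduced robust perfect equilibrium for games with a continuum of players. They showed that it exists in symmetric mixed strategies and in pure strategies, and that it is an admissible, aggregate robust Nash equilibrium whose realizations are almost surely robust perfect. We give a short proof of all these results under the original hypotheses. The main step is a characterization that involves a strategy profile only through its aggregate and the supports of the individual strategies. Ex post robust perfection follows at once, and existence requires only Kakutani's theorem and elementary measure theory.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Many strategic situations involve so many participants that each of them takes the behavior of the population as given. Commuters selecting routes are a familiar case. Such situations are modeled as games with a continuum of players, or large games, whose equilibrium theory goes back to \cite{Schmeidler1973}.\footnote{\cite{KS2002} survey the subject. The stability of Nash equilibrium after mixed strategies are realized is studied in \cite{Kalai2004} and \cite{KRSY2015}.} A Nash equilibrium of a large game may rely on weakly dominated actions. The trembles of \cite{Selten1975} do not remove this problem, because independent mistakes average out and leave no uncertainty about the aggregate.\footnote{For earlier notions of perfection in large games, see \cite{Rath1994,Rath1998} and \cite{SZ2020}. \cite{CDZ2026} study perfection in the different setting of stochastic mean field games.}

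\cite{CQSS2022}, henceforth CQSS, propose robust perfect equilibrium as a remedy. It perturbs the players' beliefs about the aggregate, as well as their strategies and the set of rational players. Their two main theorems, restated as Theorems~\ref{thm:robust} and~\ref{thm:exist} below, give the properties of such an equilibrium and its existence.\footnote{Numbering and comparisons refer to the arXiv version of CQSS. We know of no other proof of the two theorems.}

Two parts of their argument are substantial. The first shows that almost every realization of an equilibrium is again robust perfect. It samples the approximating equilibria independently, introduces random sets of rational players, applies the second Borel--Cantelli lemma to each player, and exchanges the quantifiers over players and states by means of auxiliary processes. The second part is existence. It uses a quotient of the player space, the measurable maximum theorem, the upper hemicontinuity of integrals of correspondences, and Fatou's lemma in several dimensions.

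In this paper, one deterministic observation simplifies both parts. The definition of robust perfection lets each player have her own subsequence of approximating equilibria. It is therefore enough to move the players to their target strategies \emph{one small group at a time}. The effect of a small group on the aggregate can be cancelled exactly by adjusting everybody's trembles, so that beliefs and best responses do not change. This gives Proposition~\ref{prop:char}: a profile is robust perfect precisely when, along some sequence of approximate equilibria with the right limiting aggregate, almost every player's strategy is a best response infinitely often.

A realization of a mixed profile has the same aggregate and smaller supports, so it inherits this condition. For existence, we need only track finite sets of best responses, and no limit of strategy profiles has to be extracted. None of the devices listed above is needed, and we use no result of CQSS.

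Section~\ref{sec:model} contains the definitions and the results. Section~\ref{sec:example} illustrates the characterization with an example. The proofs, which do not depend on the example, are in Section~\ref{sec:proofs}.

\section{Robust perfect equilibria}
\label{sec:model}

The model and all the definitions in this section are those of CQSS. Subsection~\ref{sec:game} fixes notation, Subsection~\ref{sec:properties} recalls two properties of strategy profiles, and Subsection~\ref{sec:results} gives the equilibrium concept and the results.

\subsection{Basic definitions}
\label{sec:game}

The players form an atomless probability space $(I,\cI,\lambda)$ and share a finite action set $A=\{a_1,\dots,a_K\}$. Let $\Delta$ be the simplex of probability vectors on $A$, and let $\cU$ be the separable space of continuous real functions on $A\times\Delta$ with the supremum norm. A \emph{large game} is a Borel measurable map $i\mapsto u_i$ from $I$ to $\cU$.

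A \emph{belief} is a Borel probability measure $\mu$ on $\Delta$. For $u\in\cU$, put
\[
u(a,\mu)=\int_\Delta u(a,\tau)\dif\mu(\tau),\qquad
\Br(u,\mu)=\argmax_{a\in A}u(a,\mu),\qquad
\Br_i(\mu)=\Br(u_i,\mu).
\]
Since $u(a,\mu)$ is continuous in $u$, the set $\Br(u,\mu)$ is a Borel function of $u$. A \emph{perturbation function} is a Borel map from $\Delta$ to the full-support beliefs, which carry the weak topology.

Randomization takes place on a probability space $(\Omega,\cF,\bP)$, and $I\times\Omega$ carries a \emph{rich Fubini extension} $(I\times\Omega,\cW,\bQ)$ in the sense of \cite{Sun2006}. All these spaces are complete. A $\cW$-measurable process $X$ is \emph{essentially pairwise independent} if, for almost all $i$, the sections $X_i=X(i,\cdot)$ and $X_j$ are independent for almost all $j$. The assumption on the extension has two parts.
\begin{itemize}
\item It extends the product of $\lambda$ and $\bP$, and Fubini's theorem holds for every $\bQ$-integrable function.
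\item It carries an essentially pairwise independent process $Z$ with each $Z_i$ uniform on $[0,1]$.
\end{itemize}

A \emph{randomized profile} is a measurable map $h\colon I\to\Delta$. Its \emph{societal summary} is $s(h)=\int_I h\dif\lambda$, and $h(i;a)$ is the probability that $h(i)$ gives to $a$. A \emph{mixed strategy} is a random variable $\xi\colon\Omega\to A$. A \emph{mixed profile} is an essentially pairwise independent process $g\colon I\times\Omega\to A$. It induces the randomized profile $h_g(i)=\bP g_i^{-1}$, and it is \emph{symmetric} if $u_i=u_j$ implies $h_g(i)=h_g(j)$.\footnote{We take every $g_i$ to be measurable, which can be arranged by changing $g$ on a null set of players.} A \emph{pure profile} is a measurable map $f\colon I\to A$. We identify it with a mixed profile that does not depend on $\omega$, and write $s(f)=\lambda f^{-1}$. The \emph{realization} $g_\omega=g(\cdot,\omega)$ is a pure profile for almost all $\omega$.

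Given a mixed profile $g$ and a Borel map $\varphi$ from $\Delta$ to beliefs, let
\[
V_i(\xi;g,\varphi)=\int_\Omega u_i\bigl(\xi(\omega),\varphi(s(g_\omega))\bigr)\dif\bP(\omega).
\]
Player $i$ \emph{optimizes under $\varphi$} if $g_i$ maximizes $V_i(\cdot\,;g,\varphi)$ over all mixed strategies. The profile $g$ is a \emph{Nash equilibrium} if almost every player optimizes under the map $\tau\mapsto\delta_\tau$.

\subsection{Admissibility and aggregate robustness}
\label{sec:properties}

\begin{defn}[Admissibility]
An action $a$ is \emph{weakly dominated} for player $i$ if, for some mixed strategy $\xi$, the function $\tau\mapsto\bE\,u_i(\xi,\tau)-u_i(a,\tau)$ is nonnegative on $\Delta$ and not identically zero. A mixed profile $g$ is \emph{admissible} if, for almost all $i$, no action in $\supp h_g(i)$ is weakly dominated.
\end{defn}

\begin{defn}[Aggregate robustness]
A mixed profile is \emph{aggregate robust} if almost every player has a sequence of perturbation functions $\psi^n$ such that she optimizes under each $\psi^n$, and $\psi^n(\tau)\to\delta_\tau$ weakly for every $\tau\in\Delta$.
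\end{defn}

\subsection{Robust perfect equilibrium: results and a characterization}
\label{sec:results}

\begin{defn}[$\eps$-robust perfect equilibrium]
\label{defn:eps}
A mixed profile $g$ is an \emph{$\eps$-robust perfect equilibrium}, with set of rational players $I'\in\cI$ and perturbation function $\varphi$, if
\begin{enumerate}[label=(\roman*)]
\item $h_g(i)$ has full support for almost all $i$;
\item $\lambda(I')>1-\eps$, and $\varphi(\tau)(\{\tau\})\ge1-\eps$ for all $\tau\in\Delta$;\footnote{The weight $1-\eps$ is a lower bound, as CQSS make explicit in their Definition~8.}
\item for $i\in I'$ and $a,b\in A$, the inequality $V_i(a;g,\varphi)<V_i(b;g,\varphi)$ implies $h_g(i;a)\le\eps$.
\end{enumerate}
\end{defn}

By a \emph{test sequence} we mean a sequence of $\eps_n$-robust perfect equilibria $g^n$, with sets of rational players $I^n$ and perturbation functions $\varphi^n$, such that $\eps_n\to0$. For a test sequence we always write
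\[
h^n=h_{g^n},\qquad \tau_n=s(h^n),\qquad \mu_n=\varphi^n(\tau_n).
\]

\begin{defn}[Robust perfect equilibrium]
\label{defn:rpe}
A mixed profile $g$ is a \emph{robust perfect equilibrium} if there is a test sequence such that $\tau_n\to s(h_g)$ and almost every player $i$ has a subsequence along which $i\in I^n$ and $h^n(i)\to h_g(i)$.
\end{defn}

The two main theorems of CQSS read as follows.

\begin{thm}
\label{thm:robust}
Let $g$ be a robust perfect equilibrium. Then
\begin{enumerate}[label=(\arabic*)]
\item $g$ is an admissible and aggregate robust Nash equilibrium;
\item $g$ is ex post robust perfect: the pure profile $g_\omega$ is a robust perfect equilibrium for almost all $\omega$.
\end{enumerate}
\end{thm}

\begin{thm}
\label{thm:exist}
In any large game there exist
\begin{enumerate}[label=(\arabic*)]
\item a symmetric mixed profile that is a robust perfect equilibrium;
\item a pure profile that is a robust perfect equilibrium.
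\end{enumerate}
\end{thm}

We derive both from the next proposition, which drops the requirement that individual strategies converge.

\begin{prop}
\label{prop:char}
A mixed profile $g$, with $h=h_g$, is a robust perfect equilibrium if and only if there is a test sequence such that
\begin{enumerate}[label=(\alph*)]
\item $\tau_n\to s(h)$;
\item for almost all $i$, $\supp h(i)\subseteq\Br_i(\mu_n)$ for infinitely many $n$.
\end{enumerate}
\end{prop}

\begin{rmk}
Proposition~\ref{prop:char} parallels the classical equivalence, in finite games, between limits of $\eps$-perfect equilibria and best responses to a sequence of completely mixed profiles; see \cite{Selten1975}, \cite{Myerson1978} and \citet[Chapter~2]{vanDamme1991}. As CQSS explain in their Remark~2, \cite{SZ2020} use a related support condition to \emph{define} pure perfect equilibrium. The ``only if'' direction is implicit in CQSS, and we deduce Theorem~\ref{thm:robust}\,(1) from it as they do. The new ingredient is the ``if'' direction. Its proof orders the approximating profiles like the ``typewriter'' sequence of measure theory.

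Our fixed-point problem is that of CQSS, and working on $\Delta$ in this way goes back to \cite{Rath1992}. Lemma~\ref{lem:sum} below is an elementary finite-action case of the results of \cite{Aumann1965}. The separate treatment of point masses in the proof of Theorem~\ref{thm:exist} is familiar from Fatou's lemma in several dimensions; see \cite{Hildenbrand1974}.
\end{rmk}

\section{An example}
\label{sec:example}

The following game shows how Proposition~\ref{prop:char} is applied, and why ``infinitely many'' cannot be replaced by ``all large'' in condition~(b).

Let $A=\{a,b\}$, and identify $\tau\in\Delta$ with $t=\tau(a)-\frac12$. The players form two groups $I_+$ and $I_-$ of equal measure. Action $b$ pays $0$, and action $a$ pays $t^2\pm t$ to the members of $I_\pm$. Let $\rho_\pm$ be the equal mixture of the point mass at $\pm\frac12$ and the uniform distribution on $[-\frac12,\frac12]$. It has mean $\pm\frac14$ and second moment $\frac16$.

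Under the belief $(1-\eps)\delta_0+\eps\rho_+$, action $a$ pays $5\eps/12$ to $I_+$ and $-\eps/12$ to $I_-$. If each group takes its preferred action with probability $1-\eps$, then $t=0$ and we have an $\eps$-robust perfect equilibrium. Using $\rho_-$ reverses the roles of the groups. Alternating the two constructions gives a test sequence along which each action is a best response for each player infinitely often. By Proposition~\ref{prop:char}, every pure profile with $t=0$ is robust perfect.

Now let $f$ divide each group equally between $a$ and $b$. Under any full-support belief, the two groups' payoffs from $a$ have the positive sum $2\bE t^2$, so one group strictly prefers $a$. Thus $f$ fails to be a best response for at least a quarter of the players at every term of every test sequence.

\section{Technical preparation and proofs}
\label{sec:proofs}

\subsection{Technical background}

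We use two classical theorems. By \cite{Kakutani1941}, a correspondence from $\Delta$ to itself with a closed graph and nonempty convex values has a fixed point. By \cite{Sierpinski1922}, a measurable set in a finite atomless measure space can be partitioned into finitely many measurable pieces in any prescribed proportions.

The first lemma is the finite-action case of Corollary~2.9 and Proposition~5.3 of \cite{Sun2006}. We include the standard proof.

\begin{lem}
\label{lem:lln}
Every mixed profile $g$ satisfies $s(g_\omega)=s(h_g)$ for almost all $\omega$. Every randomized profile $h$ equals $h_g$ for some mixed profile $g$.
\end{lem}

\begin{proof}
Fix $a\in A$, and put $X(i,\omega)=\mathbf 1\{g(i,\omega)=a\}-h_g(i;a)$ and $Y(\omega)=\int_I X(i,\omega)\dif\lambda(i)$. Two applications of the Fubini property, followed by independence, give
\[
\bE Y^2=\int_I\bE[X_iY]\dif\lambda(i)=\int_I\int_I\bE[X_iX_j]\dif\lambda(j)\dif\lambda(i)=0.
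\]
This proves the first claim. For the second, let $g(i,\omega)=a_k$, where $k$ is the least index with $Z(i,\omega)\le h(i;a_1)+\dots+h(i;a_k)$.
\end{proof}

For a measurable map $B$ from $I$ to the nonempty subsets of $A$, let $\Sigma(B)$ be the set of summaries $s(h)$ of the randomized profiles with $\supp h(i)\subseteq B(i)$ for all $i$. Write $\Delta(S)$ for the set of probability vectors supported in $S\subseteq A$. Write $\limsup_n S_n$ for the set of actions that belong to infinitely many $S_n$.

\begin{lem}
\label{lem:sum}
\leavevmode
\begin{enumerate}[label=(\arabic*)]
\item $\Sigma(B)=\sum_{\emptyset\ne S\subseteq A}\lambda(B=S)\,\Delta(S)$. In particular, $\Sigma(B)$ is nonempty, convex and compact.
\item If $x_n\in\Sigma(B_n)$, $x_n\to x$, and $\limsup_n B_n(i)\subseteq B(i)$ for all $i$, then $x\in\Sigma(B)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For one inclusion, average $h$ over each set $\{B=S\}$ of positive measure. For the other, take $h$ constant on each set $\{B=S\}$.

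(2) Since $A$ is finite, each player belongs to only finitely many of the sets $D_n=\{i:B_n(i)\not\subseteq B(i)\}$. Hence $\lambda(D_n)\to0$. Take a profile that witnesses $x_n\in\Sigma(B_n)$, and for $i\in D_n$ replace the strategy of $i$ by the uniform distribution on $B(i)$. The new summary lies in $\Sigma(B)$ and is within $\lambda(D_n)$ of $x_n$ in each coordinate. As $\Sigma(B)$ is closed, it contains $x$.
\end{proof}

\subsection{Reduction to randomized strategies}

Let $h=h_g$ and $\mu=\varphi(s(h))$. Lemma~\ref{lem:lln} gives $V_i(\xi;g,\varphi)=\sum_a\bP(\xi=a)\,u_i(a,\mu)$. Therefore
\begin{equation}
\label{eq:opt}
\text{player $i$ optimizes under $\varphi$}\iff\supp h(i)\subseteq\Br_i(\mu),
\end{equation}
and condition~(iii) of Definition~\ref{defn:eps} becomes
\begin{equation}
\label{eq:eps}
h(i;a)\le\eps\quad\text{whenever $i\in I'$ and $a\notin\Br_i(\mu)$.}
\end{equation}
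So Definitions~\ref{defn:eps} and~\ref{defn:rpe} depend only on the induced randomized profiles. Since every randomized profile is induced by a mixed one, we apply these definitions directly to randomized profiles.

\subsection{Proof of Proposition~\ref{prop:char}}

\paragraph{Necessity.} Take the test sequence of Definition~\ref{defn:rpe}, which satisfies~(a). Along the subsequence of player $i$, each $a\in\supp h(i)$ eventually has $h^n(i;a)>\eps_n$, and so belongs to $\Br_i(\mu_n)$ by~\eqref{eq:eps}. Since $A$ is finite, (b) follows.

\paragraph{Sufficiency.} Take a test sequence satisfying (a) and (b). We may assume that $\eps_n<\frac12$ for all $n$. Let $E_n$ be the measurable set $\{i:\supp h(i)\subseteq\Br_i(\mu_n)\}$.

\subparagraph{Step 1: moving one small group.} Fix $n$. All coordinates of $\tau_n$ are positive, because almost every $h^n(i)$ has full support. Let $J\subseteq E_n$ be measurable with
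\begin{equation}
\label{eq:small}
\lambda(J)<\eps_n\min_{a\in A}\tau_n(a).
\end{equation}
Let $\bar h$ equal $h$ on $J$ and $h^n$ outside $J$, and define
\[
h^{n,J}(i)=(1-\eps_n)\bar h(i)+r,\qquad\text{where}\quad r=\tau_n-(1-\eps_n)s(\bar h).
\]
The coordinates of $r$ sum to $\eps_n$. They are positive, since $s(\bar h)(a)\le\tau_n(a)+\lambda(J)$ gives $r(a)\ge\eps_n\tau_n(a)-\lambda(J)>0$. Hence $h^{n,J}$ is a full-support randomized profile, and
\[
s(h^{n,J})=\tau_n,\qquad |h^{n,J}(i;a)-\bar h(i;a)|\le\eps_n\quad\text{for all $i$ and $a$.}
\]
In particular, the belief $\varphi^n(s(h^{n,J}))$ is still $\mu_n$. If $a\notin\Br_i(\mu_n)$, then $\bar h(i;a)=0$ for $i\in J$, and $\bar h(i;a)\le\eps_n$ for $i\in I^n\setminus J$. Thus $h^{n,J}$ is a $2\eps_n$-robust perfect equilibrium with rational players $I^n\cup J$ and perturbation function $\varphi^n$. On $J$, it is within $\eps_n$ of $h$.

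\subparagraph{Step 2: letting the groups take turns.} Since $\lambda$ is atomless, $E_n$ is a finite union of measurable sets $J$ satisfying~\eqref{eq:small}. List the corresponding profiles $h^{n,J}$, first for $n=1$, then for $n=2$, and so on. The list is a test sequence, and its summaries converge to $s(h)$ by~(a). By~(b), almost every player $i$ belongs to infinitely many $E_n$. For each such $n$, the list has a term $h^{n,J}$ with $i\in J$, in which she is rational and within $\eps_n$ of $h(i)$. These terms form the subsequence required by Definition~\ref{defn:rpe}. \qed

\subsection{Proof of Theorem~\ref{thm:robust}}

Let $h=h_g$ and $\tau^*=s(h)$, and take a test sequence satisfying (a) and (b). The belief $\mu_n$ gives mass at least $1-\eps_n$ to $\tau_n$, and $\tau_n\to\tau^*$. Hence $\mu_n\to\delta_{\tau^*}$ weakly. For part~(1), fix a player $i$ as in~(b), and let $n$ run through the infinitely many indices with $\supp h(i)\subseteq\Br_i(\mu_n)$.

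\paragraph{Nash equilibrium.} For $a\in\supp h(i)$ and $b\in A$, pass to the limit in $u_i(a,\mu_n)\ge u_i(b,\mu_n)$. This gives $\supp h(i)\subseteq\Br_i(\delta_{\tau^*})$, and \eqref{eq:opt} applies.

\paragraph{Admissibility.} A continuous nonnegative function that is not identically zero has a positive integral under the full-support belief $\mu_n$. So $\Br_i(\mu_n)$ contains no weakly dominated action, and neither does $\supp h(i)$.

\paragraph{Aggregate robustness.} Put $\psi^n(\tau^*)=\mu_n$, and $\psi^n(\tau)=\varphi^n(\tau)$ for $\tau\ne\tau^*$. These are perturbation functions, and $\psi^n(\tau)\to\delta_\tau$ for every $\tau$. By~\eqref{eq:opt}, player $i$ optimizes under each of them.

\paragraph{Ex post robust perfection.} The set $\{(i,\omega):h(i;g(i,\omega))=0\}$ belongs to $\cW$, and its section at each player is $\bP$-null. By the Fubini property and Lemma~\ref{lem:lln}, almost every $\omega$ therefore satisfies
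\[
g_\omega(i)\in\supp h(i)\ \text{ for almost all $i$},\qquad s(g_\omega)=s(h).
\]
So (a) and (b) hold for $g_\omega$ with the same test sequence, and Proposition~\ref{prop:char} applies. \qed

\subsection{Proof of Theorem~\ref{thm:exist}}

Part~(2) follows from part~(1) and Theorem~\ref{thm:robust}\,(2). We prove part~(1) in three steps.

\paragraph{Step 1: a test sequence.} Fix $\eps\in(0,1)$. Let $e$ be the uniform distribution on $A$, and let $\eta$ be a full-support belief. For $\tau,x\in\Delta$, put
\[
\varphi(\tau)=(1-\eps)\delta_\tau+\eps\eta,\qquad
B_x(i)=\Br_i\bigl(\varphi((1-\eps)x+\eps e)\bigr).
\]
Since $u_i(a,\varphi(\tau))$ is continuous in $\tau$, we have $\limsup_m B_{x_m}(i)\subseteq B_x(i)$ whenever $x_m\to x$. By Lemma~\ref{lem:sum}, the correspondence $x\mapsto\Sigma(B_x)$ has a closed graph and nonempty convex values. Kakutani's theorem gives a fixed point $x$, so $x=s(\bar h)$ for a profile with $\supp\bar h(i)\subseteq B_x(i)$ for all $i$. The profile $(1-\eps)\bar h+\eps e$ has summary $(1-\eps)x+\eps e$. By~\eqref{eq:eps}, it is an $\eps$-robust perfect equilibrium in which all players are rational.

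Letting $\eps=\eps_n\to0$, we obtain a test sequence and points $x_n$ such that $\tau_n-x_n\to0$ and $x_n\in\Sigma\bigl(i\mapsto\Br_i(\mu_n)\bigr)$.

\paragraph{Step 2: the limiting best responses.} Let $\nu$ be the distribution of $i\mapsto u_i$ on $\cU$, and let $T=\{u:\nu(\{u\})>0\}$, a countable set. Since $\Delta$ is compact and $A$ has finitely many subsets, a diagonal argument gives a subsequence along which $x_n$ converges to some $\tau^*$ and $\Br(u,\mu_n)$ is eventually constant for each $u\in T$. Keep only this subsequence, and define
\[
L(u)=\limsup_n\Br(u,\mu_n).
\]
This is a Borel map from $\cU$ to the nonempty subsets of $A$. Lemma~\ref{lem:sum}, applied with $B(i)=L(u_i)$, gives vectors $\sigma_S\in\Delta(S)$ with
\begin{equation}
\label{eq:limit}
\lim_n\tau_n=\tau^*=\sum_{\emptyset\ne S\subseteq A}\nu(L=S)\,\sigma_S.
\end{equation}

\paragraph{Step 3: the equilibrium.} The restriction of $\nu$ to $\cU\setminus T$ is atomless.\footnote{By separability, an atom is contained, up to a null set, in a ball of radius $1/m$ for each $m$. Its mass is therefore carried by a single point.} So each set $\{u\notin T:L(u)=S\}$ can be partitioned into Borel sets $C_{S,a}$, $a\in S$, in the proportions $\sigma_S(a)$. Define
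\[
h(i)=
\begin{cases}
\sigma_{L(u_i)}&\text{if }u_i\in T,\\
\delta_a&\text{if }u_i\in C_{S,a}.
\end{cases}
\]
The players with $L(u_i)=S$ contribute $\nu(L=S)\,\sigma_S$ to $s(h)$, so (a) holds by~\eqref{eq:limit}. If $u_i\in T$, then $\supp h(i)\subseteq L(u_i)=\Br_i(\mu_n)$ for all large $n$. If $u_i\notin T$, then $\supp h(i)$ is a single action of $L(u_i)$, which lies in $\Br_i(\mu_n)$ for infinitely many $n$. So (b) holds as well.

Choose $g$ with $h_g=h$ by Lemma~\ref{lem:lln}. It is a robust perfect equilibrium by Proposition~\ref{prop:char}, and it is symmetric because $h(i)$ depends only on $u_i$. \qed

\begin{rmk}
The proof gives slightly more than the theorems state. The construction in Proposition~\ref{prop:char} never shrinks the set of rational players, and the test sequence in Step~1 above has $I^n=I$. Hence both equilibria in Theorem~\ref{thm:exist} can be chosen to satisfy Definition~\ref{defn:rpe} with no irrational players.
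\end{rmk}

\begin{thebibliography}{99}
\small

\bibitem[Aumann(1965)]{Aumann1965}
R.~J. Aumann, Integrals of set-valued functions, \emph{Journal of Mathematical Analysis and Applications} \textbf{12} (1965), 1--12.

\bibitem[Campi et~al.(2026)]{CDZ2026}
L.~Campi, L.~Di~Persio and L.~Zorzi, Trembling-hand perfection in mean field games, arXiv:2609.05083 (2026).

\bibitem[Chen et~al.(2022)]{CQSS2022}
E.~Chen, L.~Qiao, X.~Sun and Y.~Sun, Robust perfect equilibrium in large games, \emph{Journal of Economic Theory} \textbf{201} (2022), 105433; arXiv:1912.12908.

\bibitem[Hildenbrand(1974)]{Hildenbrand1974}
W.~Hildenbrand, \emph{Core and Equilibria of a Large Economy}, Princeton University Press, 1974.

\bibitem[Kakutani(1941)]{Kakutani1941}
S.~Kakutani, A generalization of Brouwer's fixed point theorem, \emph{Duke Mathematical Journal} \textbf{8} (1941), 457--459.

\bibitem[Kalai(2004)]{Kalai2004}
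E.~Kalai, Large robust games, \emph{Econometrica} \textbf{72} (2004), 1631--1665.

\bibitem[Khan et~al.(2015)]{KRSY2015}
M.~A. Khan, K.~P. Rath, Y.~Sun and H.~Yu, Strategic uncertainty and the ex post Nash property in large games, \emph{Theoretical Economics} \textbf{10} (2015), 103--129.

\bibitem[Khan and Sun(2002)]{KS2002}
M.~A. Khan and Y.~Sun, Non-cooperative games with many players, in \emph{Handbook of Game Theory}, Volume~3, Elsevier, 2002, 1761--1808.

\bibitem[Myerson(1978)]{Myerson1978}
R.~B. Myerson, Refinements of the Nash equilibrium concept, \emph{International Journal of Game Theory} \textbf{7} (1978), 73--80.

\bibitem[Rath(1992)]{Rath1992}
K.~P. Rath, A direct proof of the existence of pure strategy equilibria in games with a continuum of players, \emph{Economic Theory} \textbf{2} (1992), 427--433.

\bibitem[Rath(1994)]{Rath1994}
K.~P. Rath, Some refinements of Nash equilibria of large games, \emph{Games and Economic Behavior} \textbf{7} (1994), 92--103.

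\bibitem[Rath(1998)]{Rath1998}
K.~P. Rath, Perfect and proper equilibria of large games, \emph{Games and Economic Behavior} \textbf{22} (1998), 331--342.

\bibitem[Schmeidler(1973)]{Schmeidler1973}
D.~Schmeidler, Equilibrium points of nonatomic games, \emph{Journal of Statistical Physics} \textbf{7} (1973), 295--300.

\bibitem[Selten(1975)]{Selten1975}
R.~Selten, Reexamination of the perfectness concept for equilibrium points in extensive games, \emph{International Journal of Game Theory} \textbf{4} (1975), 25--55.

\bibitem[Sierpi\'nski(1922)]{Sierpinski1922}
W.~Sierpi\'nski, Sur les fonctions d'ensemble additives et continues, \emph{Fundamenta Mathematicae} \textbf{3} (1922), 240--246.

\bibitem[Sun and Zeng(2020)]{SZ2020}
X.~Sun and Y.~Zeng, Perfect and proper equilibria in large games, \emph{Games and Economic Behavior} \textbf{119} (2020), 288--308.

\bibitem[Sun(2006)]{Sun2006}
Y.~Sun, The exact law of large numbers via Fubini extension and characterization of insurable risks, \emph{Journal of Economic Theory} \textbf{126} (2006), 31--69.

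\bibitem[van Damme(1991)]{vanDamme1991}
E.~van Damme, \emph{Stability and Perfection of Nash Equilibria}, second edition, Springer, 1991.

\end{thebibliography}

\end{document}
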